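\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fac}[theorem]{Fact}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\HH}{\mathcal H}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Twin classes and stable regularity]{Twin classes and stable regularity for hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the main results of Chernikov and Towsner on stable hypergraphs: perfect stable regularity, regularity for slice-wise stable $3$-hypergraphs, and the failure of stable regularity under slice-wise stability alone. The positive results all follow from one property, that almost every point has a positive measure set of twins. Two of the original assertions turn out to be false. Perfect regularity need not imply partition-wise stability for a hereditary family, and the parts in the slice-wise lemma cannot always be rectangles. We give counterexamples and prove corrected statements.
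\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Forms of stable regularity}
This paper concerns the regular partitions available for hypergraphs that omit large half-graphs. Its purpose is to simplify the theory developed by Chernikov and Towsner in \cite{CT}.

A \emph{ladder of length $d$} for $R\subseteq U\times V$ consists of $u_1,\dots,u_d\in U$ and $v_1,\dots,v_d\in V$ with $(u_i,v_j)\in R\iff i\le j$. If there is none, $R$ is \emph{$d$-stable}. A $k$-partite hypergraph $H=(E;X_1,\dots,X_k)$, where $E\subseteq\prod_iX_i$, is \emph{partition-wise $d$-stable} if $E$ is $d$-stable as a relation between $X_i$ and $\prod_{j\ne i}X_j$, for each $i$. It is \emph{slice-wise $d$-stable} if fixing any $k-2$ coordinates leaves a $d$-stable relation. When there are measures, $R$ is \emph{$\mu$-stable} if the ladders of some length form a null set. Partition-wise and slice-wise $\mu$-stability are defined accordingly, the latter being required of almost every slice.

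Call a set of tuples \emph{$\delta$-homogeneous} if it is empty or the density of $E$ on it lies in $[0,\delta)\cup(1-\delta,1]$. Call it \emph{homogeneous} if, up to a null set, it is contained in $E$ or disjoint from $E$. A \emph{box} is a product of one part from each side. For $b\in\prod_{j\neq i}X_j$, the \emph{fiber} $E_b\subseteq X_i$ is the set of points completing $b$ to an edge.

\begin{definition}[\cite{CT}]
Let $\HH$ be a family of finite $k$-partite $k$-hypergraphs. Consider the statement: for all $\eps>0$ and $f:\mathbb N\to(0,1)$ there is $N$ such that every $H\in\HH$ has partitions $X_i=\bigsqcup_{0\le t<N'}A_{i,t}$, with $N'\le N$ and empty parts allowed, satisfying a given condition. The following conditions define three properties of $\HH$.
\begin{enumerate}
\item \emph{Approximately perfect stable regularity}: $|A_{i,0}|\le\eps|X_i|$, and for $t\ge1$ the set $A_{i,t}\times\{b\}$ is $f(N')$-homogeneous for all but an $f(N')$ fraction of $b\in\prod_{j\ne i}X_j$.
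\item \emph{Strong stable regularity}: $|A_{i,0}|\le\eps|A_{i,1}|$, and all boxes using no $A_{i,0}$ are $f(N')$-homogeneous.
\item \emph{Stable regularity}: all boxes are $\eps$-homogeneous.
\end{enumerate}
A measurable hypergraph satisfies \emph{perfect stable regularity} if its sides have countable measurable partitions with all boxes homogeneous.
\end{definition}

These properties hold \emph{definably} if the parts are Boolean combinations of at most $N$ fibers or, in the countable case, lie in the $\sigma$-algebras $\B^E_{X_i}$ generated by the fibers. A family is \emph{hereditary} if it is closed under isomorphism and induced subhypergraphs. A \emph{blow-up} replaces each vertex by one or more copies.

\subsection{Earlier work}
Stable regularity for graphs is due to Malliaris and Shelah \cite{MS}. It was extended to partition-wise stable hypergraphs in \cite{AFP,CS}; see \cite{CCP,CoT} for stable functions. Countable partitions with no error go back to Keisler's description of measures on stable formulas \cite{K}, and appear in \cite{MP,CS,CM}. Terry and Wolf \cite{TW} studied slice-wise stability and conjectured that it rules out irregular triples. This was refuted in \cite{CT}, which is the source of the problems treated here.

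We borrow two tools from elsewhere. Twins and the distance between neighborhoods are standard for graphons \cite{BCL,LS}. Gishboliner, Shapira and Wigderson \cite{GSW} find many pairs with \emph{similar} neighborhoods in a $3$-graph by changing one coordinate at a time, and then pass to vertex partitions. Proposition~\ref{prop:two} is the zero-error version of their first step. Ideas taken from \cite{CT} are credited where they occur.

\subsection{Statement of the results}
Theorems 4.12, 7.3 and 7.14 of \cite{CT} are false as stated, so we prove corrected forms and say in each case what has changed. The first result is the characterization of perfect regularity.

\begin{thmx}\label{A}
For a hereditary family $\HH$, the following are equivalent:
\begin{enumerate}
\item $\HH$ satisfies approximately perfect stable regularity;
\item all ultraproducts of members of $\HH$ are partition-wise $\mu$-stable;
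\item all such ultraproducts satisfy perfect stable regularity.
\end{enumerate}
When they hold, (1) and (3) hold definably. They are implied by
\begin{enumerate}[resume]
\item for some $d$, all members of $\HH$ are partition-wise $d$-stable,
\end{enumerate}
and they imply (4) if $k=2$ or if $\HH$ is closed under blow-ups.
\end{thmx}

In \cite[Theorem 4.12]{CT}, condition (4) is claimed to follow for every hereditary family. Example~\ref{ex:blow} refutes this for $k=3$. Next we recover the comparisons in \cite[Theorem 4.15, Example 4.16, Corollary 8.3]{CT}.

\begin{thmx}\label{B}
\leavevmode
\begin{enumerate}[(a)]
\item For a hereditary family, approximately perfect stable regularity implies strong stable regularity, which implies stable regularity, which implies slice-wise $d$-stability for some $d$. For $k=2$ all of these, definable or not, are equivalent.
\item Consider all finite $(E;X,Y,Z)$ in which $E\subseteq(X\times Y)\times Z$ and every $E_z\subseteq X\times Y$ are $d$-stable. This family satisfies definable strong stable regularity. For $d\ge2$ it fails approximately perfect stable regularity.
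\end{enumerate}
\end{thmx}

Now let $k=3$. By the \emph{three products} we mean $X\times Y$, $X\times Z$ and $Y\times Z$. The \emph{wedge} of $A\subseteq X\times Y$ and $B\subseteq X\times Z$ is
\[A\wedge B=\{(x,y,z):(x,y)\in A,\ (x,z)\in B\}.\]
The set $A$ is \emph{perfect} if almost every $E_z$ almost contains it or is almost disjoint from it. The other products are treated symmetrically.

\begin{thmx}\label{C}
Let $E\subseteq X\times Y\times Z$ be slice-wise $\mu$-stable in a graded probability space. Then the three products have countable partitions into perfect sets such that any two parts from different products have a homogeneous wedge. The parts lie in $\B^E_X\otimes\B^E_Y$, $\B^E_X\otimes\B^E_Z$ and $\B^E_Y\otimes\B^E_Z$, respectively.
\end{thmx}

\begin{thmx}\label{D}
For a hereditary family $\HH$ with $k=3$, the following are equivalent.
\begin{enumerate}
\item For some $d$, all members of $\HH$ are slice-wise $d$-stable.
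\item All ultraproducts of members of $\HH$ have partitions as in Theorem~\ref{C}.
\item For every $\eps>0$ there is $N$ such that the sides of each $H\in\HH$ have definable partitions into $N'\le N$ parts with the following property. In each product, some rectangles of parts, called \emph{good}, cover more than a $1-\eps$ fraction, and every box with a good face is $\eps$-homogeneous.
\item For all $\eps>0$ and $f:\mathbb N\to(0,1]$ there is $N$ such that the three products of each $H\in\HH$ have partitions into $N'\le N$ parts with the following property. Each partition has one exceptional part, of measure less than $\eps$, and non-exceptional parts from different products have $f(N')$-homogeneous wedges.
\item Condition (4) holds whenever $f$ is constant.
\end{enumerate}
\end{thmx}

Theorem 7.3 of \cite{CT} claims that the parts in Theorem~\ref{C} can be rectangles. Theorem 7.14 there claims (3) with error $f(N')$ for boxes with two good faces. We get either rectangles, with one good face sufficing, or the error $f(N')$. One cannot have both.

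\begin{thmx}\label{E}
There is a hereditary family of slice-wise $2$-stable $3$-hypergraphs with the following properties.
\begin{enumerate}[(a)]
\item For $\eps=1/10$ and some $f$, Theorem~\ref{D}(3) fails if boxes are required to be $f(N')$-homogeneous, even if only boxes with three good faces are considered and definability is dropped.
\item In some ultraproduct, the three products have no countable partitions into rectangles with homogeneous wedges, even up to null sets.
\end{enumerate}
\end{thmx}

Finally, we prove the counterexample theorem \cite[Theorem 7.21]{CT} in full, with a linear lower bound on the number of parts.

\begin{thmx}\label{F}
For every $m$ there is a slice-wise $2$-stable $3$-hypergraph with sides of size $3^m$ such that any partitions of the three sides, each into at most $3^m/63$ parts, have a box that is not $10^{-4}$-homogeneous. Hence the hereditary closure of these hypergraphs fails stable regularity.
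\end{thmx}

\subsection{Setting and plan of the paper}
As in \cite{CT}, we work with measures and deduce finite statements through ultraproducts. The difference is that we do not construct perfect sets. We take the classes of the twin relation and check that they have positive measure. This removes the transfinite inductions, the local symmetrization lemma and the type-definability and saturation arguments of \cite{CT}. Beyond standard facts on Loeb measure, we quote only the correspondence between trees and ladders.

Section~\ref{sec:prelim} fixes the setting, and Section~\ref{sec:twins} treats twins. Section~\ref{sec:finite} proves Theorems~\ref{A} and~\ref{B}. Sections~\ref{sec:two} and~\ref{sec:three} prove Theorems~\ref{C} and~\ref{D}. Section~\ref{sec:ex} proves Theorems~\ref{E} and~\ref{F}; the proof of Theorem~\ref{F} uses nothing from the earlier sections.

\section{Measures, ultraproducts and stability}\label{sec:prelim}

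\subsection{Graded spaces}
In a \emph{graded probability space}, every finite product of the base sets, with repetitions allowed, carries a $\sigma$-algebra and a probability measure $\mu$. These are compatible with permutations of coordinates, extend the product $\sigma$-algebras and measures, and satisfy Fubini's theorem. Fibers are measurable for almost all parameters, and we discard the other parameters without comment. A countable partition up to null sets can be made exact by removing overlaps and adding one null part.

\subsection{Transfer}
An ultraproduct of finite hypergraphs, with its Loeb measures, is a graded probability space. The measure of an internal set is the ultralimit of the densities of its factors, and fibers are internal. We use two standard approximation facts.
\begin{enumerate}[(i)]
\item A finite partition into sets from $\B^E_X$ can be approximated in measure by partitions into finite Boolean combinations of fibers.
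\item Finitely many measurable sets can be made internal by null changes, in such a way that their null Boolean combinations become empty.
\end{enumerate}
For (ii), replace the non-null atoms of the algebra they generate by an internal partition.

By \emph{transfer} we mean the following argument. If no bound $N$ works for $\HH$, choose $H_n\in\HH$ for which $n$ fails, and form a non-principal ultraproduct. Suppose it has finite internal partitions satisfying the required inequalities strictly. By \L o\'s's theorem, so does $H_n$ for arbitrarily large $n$, with a fixed number of parts (and of defining fibers). This is a contradiction.

\subsection{Trees}
A \emph{tree of height $h$} for $R\subseteq U\times V$ consists of leaves $u_\sigma\in U$ for $\sigma\in\{0,1\}^h$ and nodes $v_\tau\in V$ for $\tau\in\{0,1\}^{<h}$, such that $(u_\sigma,v_{\sigma|i})\in R\iff\sigma(i)=1$ for all $0\le i<h$.

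\begin{fac}[{\cite[Lemma 6.7.9]{H}}]
For every $d$, all trees of some height contain a ladder of length $d$ among their entries. For every $h$, all ladders of some length contain a tree of height $h$.
\end{fac}

There are finitely many choices of positions for these entries. So $R$ is $\mu$-stable if and only if the trees of some height form a null set, which is the definition used in \cite{CT}. Reversing ladders shows that $\mu$-stability is symmetric in $U$ and $V$.

\section{Twin classes and perfect stable regularity}\label{sec:twins}

Let $R\subseteq U\times V$ be measurable, and put $\rho(u,u')=\mu(R_u\triangle R_{u'})$.

\begin{definition}
Points $u,u'$ are \emph{twins}, written $u\sim u'$, if $\rho(u,u')=0$. A \emph{class} is a class of this equivalence relation. We call $U$ \emph{atomic} for $R$ if almost every point has a class of positive measure.
\end{definition}

Equivalently, countably many classes cover almost all of $U$. By Fubini, for measurable $A\subseteq U$,
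\begin{equation}\label{eq:id}
\int_{A\times A}\rho=2\int_V\mu(A\cap R_v)\,\mu(A\setminus R_v)\,dv .
\end{equation}
Call $A$ \emph{perfect} if the right side vanishes. Thus a set of positive measure is perfect exactly when it is almost contained in a class. The next lemma is a form of the splitting argument of \cite{MS}.

\begin{lemma}\label{lem:atomic}
If $R$ is $\mu$-stable, then $U$ is atomic.
\end{lemma}
\begin{proof}
Let $D$ be the set of points with null class. Let $t_h(A)$ be the measure of the set of trees of height $h$ with leaves in $A$. Then $t_0(A)=\mu(A)$ and
\[t_{h+1}(A)=\int_V t_h(A\cap R_v)\,t_h(A\setminus R_v)\,dv .\]
If $A\subseteq D$ has positive measure, then $\rho>0$ almost everywhere on $A\times A$. By \eqref{eq:id}, both $A\cap R_v$ and $A\setminus R_v$ have positive measure for a positive measure set of $v$. By induction, $t_h(A)>0$ for every $h$ and every such $A$. So $D$ is null.
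\end{proof}

\begin{lemma}\label{lem:def}
Let $V_0\subseteq V$ have full measure. Up to a null set, each class of positive measure is a countable intersection of sets $R_v$ and $U\setminus R_v$ with $v\in V_0$.
\end{lemma}
\begin{proof}
Let $C$ be the class of $u_0$. For random $v_1,\dots,v_n$, let $A_n$ be the set of $u$ that lie in exactly the same sets $R_{v_i}$ as $u_0$. Almost surely $C\setminus A_n$ is null, and
\[\mathbb E\,\mu(A_n)=\int_U(1-\rho(u,u_0))^n\,du\longrightarrow\mu(C).\]
For each $n$ fix parameters in $V_0$ for which $C\setminus A_n$ is null and $\mu(A_n)$ is at most its mean. Then $\bigcap_nA_n$ is as required.
\end{proof}

\begin{prop}\label{prop:perfect}
A measurable $E\subseteq\prod_iX_i$ satisfies perfect stable regularity if and only if each $X_i$ is atomic for $E\subseteq X_i\times\prod_{j\ne i}X_j$. In that case it does so definably. In particular, this holds if $E$ is partition-wise $\mu$-stable.
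\end{prop}
\begin{proof}
If $E$ is almost equal to a union of boxes of countable partitions, then almost all points of a part are twins, so the sides are atomic.

Conversely, partition the sides into their classes of positive measure, which are definable up to null sets by Lemma~\ref{lem:def}. Take independent random points $p,p'$ of a box, and pass from $p$ to $p'$ one coordinate at a time. Each step replaces a coordinate by a twin, so almost surely preserves membership in $E$. Hence the density $\theta$ of $E$ on the box satisfies $2\theta(1-\theta)=0$. The last assertion follows from Lemma~\ref{lem:atomic}.
\end{proof}

\section{The finite versions of stable regularity}\label{sec:finite}

\subsection{The characterization}
\begin{proof}[Proof of Theorem~\ref{A}]
\L o\'s's theorem gives (4)$\Rightarrow$(2). Proposition~\ref{prop:perfect} gives (2)$\Rightarrow$(3) and the definable form of (3).

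\textbf{(3) implies definable (1).} Fix $\eps$, $f$ and an ultraproduct. Choose $r$ so that, on each side, at most $r$ classes of positive measure cover more than $1-\eps$. Put $N'=r+1$. Approximate these classes by disjoint Boolean combinations of fibers. If the approximation is close enough, the new sets still cover more than $1-\eps$, and almost every fiber has density within $f(N')/2$ of $0$ or $1$ in each of them. Now transfer.

\textbf{(1) implies (3).} Suppose that in some ultraproduct the set $D\subseteq X_1$ of points with null class has measure $2\eps>0$. Since $\rho>0$ almost everywhere on $D\times D$, for $n\ge1$ we have
\[\gamma(n):=\inf\Big\{\int_{A\times A}\rho:\ A\subseteq D,\ \mu(A)\ge\eps/n\Big\}>0 .\]
Apply (1) to the factors with $\eps$ and $f=\gamma/5$. (Compare the choice of $f$ in \cite[Proposition 4.7]{CT}.) The number $N'$ is constant on a set in the ultrafilter. In the ultraproduct of the partitions, some non-exceptional part $A$ has $\mu(A\cap D)\ge\eps/N'$. For this $A$, the integrand on the right of \eqref{eq:id} is at most $f(N')$ outside a set of measure at most $f(N')$. So $\gamma(N')\le4f(N')$, a contradiction. Thus every side is atomic.

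\textbf{Weighted ladders.} For the remaining implications we use a finite version of the example in \cite[Section 4.2]{CT}. Enumerate the rationals in $(0,1)$ as $q_1,q_2,\dots$. Given a ladder $a_1,\dots,a_n\in X_1$, $b_1,\dots,b_n\in\prod_{\ell\ge2}X_\ell$, form a hypergraph $K_n$ with the inherited edges as follows. Its first side is $\{a_1,\dots,a_n\}$. For $\ell\ge2$, its $\ell$th side has, for each $j\le n$, exactly $2^{n-j}$ copies of the $\ell$th coordinate of $b_{\lceil q_jn\rceil}$. If this coordinate is constant along the ladder, we may instead use that single vertex.

For $j\le n$, at least a $2^{-jk}$ fraction of tuples have fiber $\{a_i:i\le\lceil q_jn\rceil\}$. So in a non-principal ultraproduct of the $K_n$, twins in the first side have the same value of $\lim i/n$. Their classes are therefore null. Consequently, (3) fails if $\HH$ contains such a $K_n$ for every $n$. This proves \textbf{(3) implies (4)} when $\HH$ is closed under blow-ups. The case $k=2$ is part of Theorem~\ref{B}(a), proved below.

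\textbf{(3) implies (2).} Suppose that an ultraproduct $H$ has partitions with homogeneous boxes, but is not $\mu$-stable between, say, $X_1$ and the other sides. Let $K$ be the hypergraph whose vertices are the non-null parts and whose edges are the boxes of density $1$. Almost every ladder of $H$ projects to a ladder of $K$, so $K$ has ladders of all lengths. By pigeonhole we may take them constant in each coordinate $\ell\ge2$ for which $X_\ell$ is finite. Form $K_n$ from these ladders, using single vertices in those coordinates.

Send each vertex of $K_n$ to an independent random point of the corresponding part. Almost surely this preserves edges and non-edges. It is also almost surely injective, since the $a_i$ are distinct parts and the diagonal of an infinite side is null. By \L o\'s's theorem and heredity, $K_n\in\HH$ for every $n$, contradicting (3).
\end{proof}

\begin{example}\label{ex:blow}
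Let $\HH$ be the hereditary closure of the hypergraphs
\[\{(x,y,z)\in[n]^3:x\le y=z\},\]
an example from \cite{TW}. The points $a_i=i$ and $b_j=(j,j)$ form a ladder, so (4) fails. However, every member has edge density at most $1/\max(|Y|,|Z|)$. In an ultraproduct, if $Y$ or $Z$ is infinite then $E$ is null. Otherwise, partition $Y$ and $Z$ into points, and $X$ according to the finitely many fibers. In both cases (3) holds, and hence so does (1).

The error in the proof of \cite[Theorem 4.12]{CT} is that a part is shown to violate the requirement with error $f(N)$, whereas the definition allows the larger error $f(N')$.
\end{example}

\subsection{Comparing the versions}
We need the familiar irregularity of half-graphs (cf.\ \cite[Lemma 4.14]{CT}).

\begin{lemma}\label{lem:half}
Let $n>16N$. Take two partitions of $[n]$, each into at most $N$ parts and an exceptional set of size at most $n/8$. Then there are non-exceptional parts $P,Q$, one from each, such that $P\times Q$ is not $\frac1{64}$-homogeneous for $\le$.
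\end{lemma}
\begin{proof}
Call a point of a non-exceptional part \emph{central} if at least an eighth of that part lies strictly on each side of it. Each partition has at most $n/8+n/4+2N<n/2$ other points, so some point is central in both. If $P,Q$ are its parts, then $x<y$ and $x>y$ each hold on at least $1/64$ of $P\times Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
By approximation and transfer, definable strong stable regularity follows if every ultraproduct has the following property for every $\eps>0$.
\begin{itemize}
\item[$(*)$] Each side has finitely many disjoint sets of positive measure in $\B^E_{X_i}$, leaving a remainder smaller than $\eps$ times the first set, such that all their boxes are homogeneous.
\end{itemize}

(a) Approximately perfect regularity gives $(*)$ by truncating the partitions in Theorem~\ref{A}(3). Given strong stable regularity with $f\equiv\eps$, merging each $A_{i,0}$ into $A_{i,1}$ makes all boxes $(k+1)\eps$-homogeneous. A hereditary family that is not slice-wise $d$-stable for any $d$ contains arbitrarily large half-graphs, with $k-2$ sides being single points. By Lemma~\ref{lem:half} it fails stable regularity. For $k=2$, slice-wise $d$-stability is condition (4) of Theorem~\ref{A}, which closes the cycle.

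(b) We follow \cite[Section 8]{CT}. In an ultraproduct, $Z$ is atomic. Keep finitely many of its classes, with remainder as in $(*)$, and pick a point $z_t$ in each. Apply Proposition~\ref{prop:perfect} to each $E_{z_t}$, take common refinements on $X$ and on $Y$, and truncate. This gives $(*)$. For $d\ge2$ the family is hereditary, is closed under blow-ups, and contains the hypergraphs of Example~\ref{ex:blow}. So Theorem~\ref{A} gives the last assertion.
\end{proof}

\section{Slice-wise stability in two directions}\label{sec:two}

Together with Lemma~\ref{lem:def}, the following proves \cite[Theorem 6.5]{CT}, the main result of Sections 5 and 6 of that paper.

\begin{prop}\label{prop:two}
If almost all slices $E_x$ and almost all slices $E_y$ are $\mu$-stable, then $X\times Y$ is atomic for $E\subseteq(X\times Y)\times Z$.
\end{prop}
\begin{proof}
Let $G$ be the set of $(x,y)$ such that $\{x':(x',y)\sim(x,y)\}$ has positive measure. By Lemma~\ref{lem:atomic} for the slices $E_y$, the set $G$ has full measure. By the same lemma for the slices $E_x$, and Fubini, for almost every $(x,y)$ the set
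\[\{y':(x,y')\sim(x,y)\text{ and }(x,y')\in G\}\]
has positive measure. For each $y'$ in it, a positive measure set of $x'$ satisfies $(x',y')\sim(x,y')\sim(x,y)$. By Fubini, the class of $(x,y)$ has positive measure.
\end{proof}

\section{Slice-wise stability in three directions}\label{sec:three}

\begin{proof}[Proof of Theorem~\ref{C}]
By Proposition~\ref{prop:two}, all three products are atomic. List the classes of positive measure in $X\times Y$ as $C_1,C_2,\dots$, and let $F_i\subseteq Z$ be the fiber of a point of $C_i$. Do the same in the other two products.

By Lemma~\ref{lem:def}, $C_i$ is almost equal to a countable intersection of $\mu$-stable slices $E_z$ and their complements. By Proposition~\ref{prop:perfect}, each such slice is almost a countable union of rectangles with sides in $\B^E_X$ and $\B^E_Y$. So after a null change $C_i\in\B^E_X\otimes\B^E_Y$, and likewise in the other products.

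We finish with a triangular refinement, as in the proof of \cite[Theorem 6.5]{CT}. The chosen fibers with index at most $n$ generate finite partitions of $X$, $Y$ and $Z$. Cut the $n$th class of each product along the rectangles of these partitions. The pieces are still perfect. Consider pieces from different products. By symmetry, say that $A\subseteq C_i$ and that $B$ lies in the $j$th class of $X\times Z$, with $i\le j$. Almost everywhere on $A\wedge B$ we have $(x,y,z)\in E\iff z\in F_i$. The right side is constant on $B$, by the way $B$ was cut.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Theorem~\ref{C} and \L o\'s's theorem give (1)$\Rightarrow$(2).

\textbf{(2) implies (3).} Work in an ultraproduct. Choose non-null parts $A_1,\dots,A_r$ of $X\times Y$ covering more than $1-\eps^2/2$. Each is perfect, so almost all its points have the same fiber $F_i\subseteq Z$ up to null sets. Since $A_i\in\B^E_X\otimes\B^E_Y$, there are finite definable partitions of $X$ and $Y$, and a label $i(P,Q)\le r$ for each rectangle, such that
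\[M=\bigcup_{P,Q}\big((P\times Q)\setminus A_{i(P,Q)}\big)\]
has measure less than $\eps^2$. This persists under refinement, with inherited labels.

Do the same for the other products. On each side, take a common refinement of these partitions and the chosen fibers, and merge null parts into a non-null part. Call $P\times Q$ good if $M$ occupies less than an $\eps$ fraction of it. By Markov's inequality the other rectangles have total measure less than $\eps$. On a box $P\times Q\times R$, outside $M\times Z$, membership in $E$ almost everywhere equals membership of $z$ in $F_{i(P,Q)}$. The latter is almost constant on $R$. So the box is $\eps$-homogeneous if $P\times Q$ is good. Treat the other faces in the same way, and transfer.

\textbf{(2) implies (4).} In an ultraproduct, keep finitely many parts covering more than $1-\eps$ of each product. Before transferring we must make the null wedges empty. A part $A\subseteq X\times Y$ is almost contained in the product of its \emph{supports} $\{x:\mu(A_x)>0\}$ and $\{y:\mu(A_y)>0\}$. Using (ii) of Section~\ref{sec:prelim}, make the kept parts and all their supports internal. Then intersect each part with the product of its supports. Since $\mu(A\wedge B)=\int\mu(A_x)\mu(B_x)\,dx$, parts with a null wedge have disjoint supports on their common side, so their wedge is now empty. Every other wedge has density exactly $0$ or $1$, and transfer applies for any $f$.

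\textbf{(3) and (4) each imply (5).} This is trivial for (4). For (3), use the good rectangles as the non-exceptional parts. Each wedge is empty or is a box with a good face.

\textbf{(5) implies (1).} If (1) fails, $\HH$ contains arbitrarily large half-graphs with one side, say $Z$, a single point. Partitions of $X\times Z$ and $Y\times Z$ are then partitions of $X$ and $Y$, and wedges are rectangles. This contradicts Lemma~\ref{lem:half}.
\end{proof}

\section{Two slice-wise stable hypergraphs}\label{sec:ex}

Let $G_1,\dots,G_m$ be finite vector spaces over $\mathbb F_3$, and let $W=G_1\times\dots\times G_m$ carry the uniform measure. A \emph{cone of level $n$} is the set $[s]$ of words with a given prefix $s$ of length $n$. Its \emph{children} are the cones of level $n+1$ inside it. A triple of letters with sum zero is either \emph{constant} or has three distinct entries, in which case we call it a \emph{line}. Reading the triples $(x_n,y_n,z_n)$ in order, define symmetric relations on $W^3$:
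\begin{itemize}
\item $T_m$ holds if the sequence starts with zero or more constants followed by a line; here $G_n=\mathbb F_3$.
\item $S_m$ holds if it starts with zero or more lines followed by a constant; here $G_n=\mathbb F_3^{\,n+2}$.
\end{itemize}
The relation $T_m$ is the example of \cite[Section 7.2]{CT}.

\begin{lemma}\label{lem:slices}
Both relations are slice-wise $2$-stable.
\end{lemma}
\begin{proof}
Fix $z$. Let $n(x)$ be the first position with $x_n\ne z_n$ in the case of $T_m$, and with $x_n=z_n$ in the case of $S_m$. The fiber at $(x,z)$ is empty if there is no such position, and otherwise is the cone of level $n(x)$ containing $-x-z$. Each $y$ in this cone has $n(y)=n(x)$, so $y$ determines the cone. Thus two fibers of the slice that meet are equal. This excludes ladders of length $2$, and also trees of height $2$.
\end{proof}

\subsection{Failure of stable regularity}
As in \cite{CT}, we look at the cone where a part stops being concentrated. A single union bound then locates the irregular box.

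\begin{proof}[Proof of Theorem~\ref{F}]
Use $T_m$, put $\eta=1/21$, and fix three partitions, each with at most $\eta3^m/3$ parts. Call a cone \emph{heavy} for a part if it contains at least an $\eta$ fraction of that part. For each non-empty part $P$ of any of the partitions, let $C_P$ be the smallest cone containing more than a $1-\eta$ fraction of $P$. Let $\mathcal C$ consist of the maximal cones among the $C_P$, omitting singletons. Its members are disjoint. The cones $C_P$ cover measure at least $1-\eta$, and the singletons cover at most $\eta$, so $\mathcal C$ covers at least $1-2\eta$.

We claim that for some $C\in\mathcal C$, each child of $C$ is heavy for some part of each partition. Otherwise, choose in every $C\in\mathcal C$ a child, and assign it to a partition for none of whose parts it is heavy. Consider the children assigned to one partition, and a part $P$ of that partition. At most one of them meets $C_P$, and it contains less than $\eta$ of $P$. The rest lie outside $C_P$, so together they contain less than $\eta$ of $P$. Summing over $P$ and over the three partitions gives $(1-2\eta)/3\le6\eta$, which is false.

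Take such a $C=C_P$, where by symmetry $P$ is in the first partition. Some child $C_0$ is heavy for $P$, and by minimality of $C_P$ at least $\eta$ of $P$ lies outside $C_0$. The other children $C_1,C_2$ are heavy for parts $Q,R$ of the second and third partitions, respectively. For $y\in C_1$ and $z\in C_2$, the fiber at $(y,z)$ is exactly $C_0$. So $T_m$ and its complement both have density at least $\eta^3>10^{-4}$ on $P\times Q\times R$.
\end{proof}

\subsection{Failure of partitions into rectangles}
The proof of \cite[Proposition 7.4]{CT} assumes that the complement of countably many rectangles, if not null, contains a rectangle of positive measure. This is false in general, and the relations $S_m$ show that the gap cannot be repaired.

\begin{prop}\label{prop:S}
Let $m\ge120N$ and $f(N)=(10N|G_1|\cdots|G_{120N}|)^{-3}$. Partition each side of $S_m$ into at most $N$ parts, and declare some rectangles of parts good, covering at least $9/10$ of each product. Then some box with three good faces is not $f(N)$-homogeneous.
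\end{prop}
\begin{proof}
Say that a part is \emph{alive} at a cone if it has density at least $1/(10N)$ in that cone and in every larger one. The maximal cones in which a given part has smaller density are disjoint, so they contain at most measure $1/(10N)$ of it. Hence, for each partition, all but $1/10$ of the points have their own part alive at every cone containing them.

Let $a_n$ be the average number of parts, from all three partitions, alive at a cone of level $n$. Since $3N\ge a_0\ge a_1\ge\dots\ge0$, some $n<120N$ has $a_n-a_{n+1}\le1/40$. Call a cone of this level \emph{steady} if every part alive at it is alive at three quarters or more of its children. The other cones of this level have total measure at most $4(a_n-a_{n+1})\le1/10$.

Choose $(x,y,z)$ uniformly subject to $x+y+z=0$. Any two of these words are independent and uniform. Let $P,Q,R$ be their parts and $a,b,c$ their prefixes of length $n$. With probability at least
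\[1-\tfrac3{10}-\tfrac3{10}-\tfrac3{10}-\sum_{i\ge1}3^{-i-2}=\tfrac1{10}-\tfrac1{18}>0,\]
all of the following hold: the faces of $P\times Q\times R$ are good; $P,Q,R$ are alive at $[a],[b],[c]$, respectively; these cones are steady; and every $(x_i,y_i,z_i)$ is a line.

Fix such a triple. For at least a quarter of the letters $t\in G_{n+1}$, the parts $P,Q,R$ are alive at $[at],[bt],[ct]$. Take two such letters $t\ne t'$. Then $[at]\times[bt]\times[ct]$ is contained in $S_m$, while $[at]\times[bt]\times[ct']$ is disjoint from $S_m$. Each meets $P\times Q\times R$ in measure at least $f(N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{E}]
Take the hereditary closure of the $S_m$, which is slice-wise $2$-stable by Lemma~\ref{lem:slices}. For (a), given a proposed bound $N$, apply Proposition~\ref{prop:S} with $m=120N$ and with the actual number $N'\le N$ of parts.

For (b), suppose that a non-principal ultraproduct of the $S_m$ has such partitions. Keep finitely many rectangles covering more than $9/10$ of each product. Their sides generate finite partitions of $X,Y,Z$, with at most $N$ parts say. After null changes these are internal and have no null parts. Call a rectangle of parts good if it is almost contained in a kept rectangle. A box with three good faces is almost contained in a wedge, so it has density $0$ or $1$. By \L o\'s's theorem this contradicts Proposition~\ref{prop:S} for some $m\ge120N$.
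\end{proof}

\end{document}
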